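\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dloc}{\D_{\textup{fine-loc}}}
\newcommand{\loc}{_{\rm loc}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\osc}{osc}

\title{The theorems of Reshetnyak and Liouville for quasiregular mappings on finely open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

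\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
We study Sobolev mappings which satisfy $|Df|^n\le KJ_f$ on a finely connected finely open set in $\R^n$, $n\ge2$. Such a set may have empty interior. We show that these mappings have finely continuous representatives, and that the nonconstant ones take each value at most countably many times, always with finite order. They are open, continuous and locally finite-to-one with respect to the fine topology. For $K=1$ and $n\ge3$ they are restrictions of M\"obius transformations. This carries the theorems of Reshetnyak and Liouville over to fine domains, and the mapping theory of finely holomorphic functions over to all dimensions.}

\section{Introduction}

This paper is concerned with quasiregular mappings defined on \emph{finely open} subsets of $\R^n$, $n\ge2$. On an open set, a mapping $f\in W^{1,n}\loc$ with values in $\R^n$ is $K$-quasiregular if
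\begin{equation}\label{eq-qr}
|Df|^n\le KJ_f\quad\text{a.e.}
\end{equation}
Reshetnyak's theorem says that on a domain such a mapping has a continuous representative, which is either constant or discrete, open and sense-preserving, see \cite{Re} and \cite{Ri}. It is one of the principal applications of nonlinear potential theory.

The fine topology which belongs to \eqref{eq-qr} is the coarsest one making all $n$-superharmonic functions continuous. Inequality \eqref{eq-qr} is meaningful on finely open sets, and we call its solutions \emph{finely $K$-quasiregular}, see Definition~\ref{def-fqr}. They are not assumed to be continuous or bounded. A \emph{fine domain} is a nonempty finely connected finely open set. Our main result is the following.

\begin{thm}\label{thm-main}
Let $f:V\to\R^n$ be finely $K$-quasiregular in a fine domain $V\subset\R^n$. After $f$ has been redefined on a set of measure zero, every point of $V$ has a compact fine neighbourhood on which $f$ is H\"older continuous, with an exponent depending only on $n$ and $K$. If this representative is nonconstant, then the following hold.
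\begin{enumerate}
\item For every $x_0\in V$ there is $\beta<\infty$ such that $|f(x)-f(x_0)|\ge|x-x_0|^\beta$ in a fine neighbourhood of $x_0$.
\item The set $f^{-1}(y)$ is at most countable for every $y\in\R^n$.
\item The mapping $f$ is open and continuous when both $V$ and $\R^n$ carry the fine topology.
\item There are integers $i(x,f)\ge1$ such that every $x_0\in V$ has a base of finely open neighbourhoods $U$ for which
\[
\sum_{x\in U\cap f^{-1}(y)}i(x,f)=i(x_0,f)\quad\text{for all }y\in f(U).
\]
\item $J_f>0$ a.e.\ in $V$.
\end{enumerate}
\end{thm}

The rigidity of conformal mappings in space also survives on fine domains.

\begin{thm}\label{thm-Liouville}
If $n\ge3$, then every finely continuous, finely $1$-quasiregular mapping in a fine domain is either constant or the restriction of a M\"obius transformation.
\end{thm}

On open sets, the finely quasiregular mappings are exactly the usual quasiregular ones (Proposition~\ref{prop-open}). In general the class is much larger: in every dimension it contains mappings which are defined outside a polar set and are essentially unbounded in every ball (Example~\ref{ex-poles}). The choice of topology matters, since (a) fails already in the plane for the $p$-fine topologies with $p<n$ (Example~\ref{ex-sharp}).

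For $n=2$ and $K=1$ we are dealing with finely holomorphic functions. Their theory is the modern form of Borel's theory of monogenic functions~\cite{Bo}, and is due to Debiard--Gaveau~\cite{DG}, Fuglede~\cite{Fu76}, \cite{Fu81} and Lyons~\cite{Ly80}. In particular, Fuglede proved fine openness and showed that the zeros are countable and of finite order. That theory rests on linear tools, such as the Cauchy transform, rational approximation and Brownian motion. Its uniqueness theorems are not shared by general fine solutions of elliptic equations, since finely harmonic functions need not be quasianalytic, by Lyons~\cite{Ly84}.

Nonlinear potential theory on finely open sets was initiated by Kilpel\"ainen--Mal\'y~\cite{KM92} and Latvala~\cite{La94}. Bj\"orn--Bj\"orn--Latvala~\cite{BBLPerron} carried it as far as the Perron method, following Fuglede's linear theory~\cite{Fu72}. The theorems above supply the corresponding function theory. The fine continuity of general fine minimizers, which is left open in \cite{BBLPerron}, is neither used nor proved here.

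For quasiregular mappings on \emph{open} sets, fine limits were studied by Heinonen--Kilpel\"ainen--Martio~\cite{HKM89}, and (c) is due to Latvala~\cite{La97}. Kangasniemi--Onninen~\cite{KO} proved a Reshetnyak theorem at a single value $y$, when an error term $\Sigma|f-y|^n$ with $\Sigma\in L^{1+\eps}\loc$ is allowed in \eqref{eq-qr}, see also Kangasniemi--Onninen--Zhu~\cite{KOZ}. No such integrability is available a priori in our situation. The finely quasiconformal mappings of Lahti~\cite{Lahti} are a different notion, concerning homeomorphisms between open sets. We know of no earlier version of Theorem~\ref{thm-main} or~\ref{thm-Liouville} on fine domains when $n\ge3$.

The usual proof of Reshetnyak's theorem relies on Harnack's inequality and on the topological degree, and neither is directly available on a set without interior. We first use the isoperimetric inequality to show that $f$ agrees, in a fine neighbourhood of $x_0$, with a H\"older continuous Sobolev mapping $F$ defined in all of $\R^n$. This extension has a degree, but it may reverse orientation on a dense open set. The central step is (a). To prove it, we compare $\log(1/|f-f(x_0)|)$ with a Green function, and use the Wiener integral to show that only a small part of the flux is lost to the exceptional set. Once (a) is known, the exceptional set is too small to affect the sign of the degree, and its image is thin at $f(x_0)$.

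Sections~\ref{sect-prelim} and~\ref{sect-fine} contain capacity estimates and an extension lemma. Fine continuity is obtained in Section~\ref{sect-cont} and part (a) in Section~\ref{sect-order}. The proof of Theorem~\ref{thm-main} is completed in Section~\ref{sect-Resh}, and Theorem~\ref{thm-Liouville} is proved in Section~\ref{sect-Liouville}. Section~\ref{sect-open} treats removable sets, open sets and the two examples.

\section{Notation and preliminaries}\label{sect-prelim}

We write $|L|$ for the operator norm of a matrix $L$, $|E|$ for the Lebesgue measure of $E$, $w_B$ for the mean of $w$ over a ball $B$, and $\M$ for the noncentred Hardy--Littlewood maximal operator. The letters $C$ and $c$ denote positive constants which may change from line to line. The notation $O(r^\infty)$ means $O(r^N)$ for every $N$, as $r\to0$.

The Sobolev capacity $C_n(E)$ is the infimum of $\|\psi\|^n_{W^{1,n}(\R^n)}$ over all $\psi$ which equal $1$ in a neighbourhood of $E$. The set $E$ is \emph{polar} if $C_n(E)=0$. The variational $n$-capacity of $E$ in a ball $B$ is denoted by $\capp(E,B)$. Our general references are Adams--Hedberg~\cite{AH} and Heinonen--Kilpel\"ainen--Martio~\cite{HKM}. Since $C_n$ is comparable to the Bessel capacity, we have for $S\subset B$ and $G\ge0$ that
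\begin{equation}\label{eq-Riesz}
\int_B\frac{G(z)\,dz}{|z-x|^{n-1}}\ge1\text{ for all }x\in S
\quad\Longrightarrow\quad C_n(S)\le C_B\int_BG^n\,dx.
\end{equation}
We also use the standard estimate
\begin{equation}\label{eq-mean}
|\psi_{B(x,r)}|\le C(\log(1/r))^{(n-1)/n}\|\psi\|_{W^{1,n}(\R^n)},\quad 0<r\le\tfrac12.
\end{equation}

\begin{lem}\label{lem-cap}
Let $S$ be a $\sigma$-compact subset of a fixed ball $B$, and let $a>0$.
\begin{enumerate}
\item If a measure $\mu$ satisfies $\mu(B(x,t))\le Mt^a$ for all $x$ and $t$, then
\[
\mu(S)\le C\exp(-cC_n(S)^{-1/(n-1)}),\quad\text{where }c=c(n,a).
\]
\item If $\Phi:B\to\R^n$ satisfies $|\Phi(x)-\Phi(y)|\le M|x-y|^a$, then $C_n(\Phi(S))\le CC_n(S)$.
\end{enumerate}
In both cases $C$ depends only on $n$, $a$, $M$ and $B$.
\end{lem}

\begin{proof}
We may assume that $S$ is compact. By duality and the Hedberg--Wolff inequality (\cite{HW}, or \cite[Theorems~2.2.7 and~4.5.2]{AH}), $C_n(S)^{-1/(n-1)}$ is comparable to the infimum of
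\[
\mathcal E(\nu)=\int\!\!\int_0^1\nu(B(x,t))^{1/(n-1)}\,\frac{dt}t\,d\nu(x)
\]
over all probability measures $\nu$ on $S$. For (a), assume that $m=\mu(S)>0$ and take $\nu=\mu|_S/m$. Then $\nu(B(x,t))\le\min\{1,Mt^a/m\}$, and so $\mathcal E(\nu)\le C(n,a)(1+\log_+(M/m))$.

For (b), every probability measure $\nu$ on $\Phi(S)$ is the image of a probability measure $\nu'$ on $S$, and $\nu'(B(x,t))\le\nu(B(\Phi(x),Mt^a))$. Hence $\mathcal E(\nu')\le C(1+\mathcal E(\nu))\le C\mathcal E(\nu)$, where we used that $\Phi(B)$ is bounded.
\end{proof}

We consider operators $\A(\xi)=\A(x,\xi)=(\theta(x)\xi\cdot\xi)^{(n-2)/2}\theta(x)\xi$, where $\theta$ is a measurable, symmetric and uniformly elliptic matrix field. As $n\ge2$,
\begin{equation}\label{eq-mono}
(\A(\xi)-\A(\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|^n.
\end{equation}
If $w$ is positive and $\A$-superharmonic in a ball $B$, then the logarithmic Caccioppoli inequality (see \cite[Chapters~3 and~7]{HKM}) reads
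\begin{equation}\label{eq-Hardy}
\int|\eta|^n|\nabla\log w|^n\,dx\le C\int|\nabla\eta|^n\,dx,\quad\eta\in W^{1,n}_0(B).
\end{equation}

Finally, we recall some facts about a locally bounded $F\in W^{1,n}\loc(\R^n;\R^n)$, all of which follow by smooth approximation. The columns of the adjugate $\adj DF$ are divergence free. Thus, if $y\in\R^n$ and $\eta\in W^{1,n}(\R^n)$ is nonnegative, bounded and compactly supported, then
\begin{equation}\label{eq-Cacc}
\int\eta^nJ_F\,dx\le n\int\eta^{n-1}|\nabla\eta|\,|F-y|\,|DF|^{n-1}\,dx.
\end{equation}
If $F$ is continuous, then $|F|^{-n}(\adj DF)F$ is divergence free in $\{F\ne0\}$. If in addition $|F|>s$ on $\partial B$, then
\begin{equation}\label{eq-deg}
\int_B\psi(F)J_F\,dx=\deg(F,B,0)\int\psi\,dy
\end{equation}
for all continuous $\psi$ supported in $B(0,s)$, and hence for all bounded Borel functions $\psi$ vanishing outside $B(0,s)$.

\section{Fine topology}\label{sect-fine}

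A set $E$ is \emph{thin} at $x$ if
\[
\int_0^1\capp(E\cap B(x,r),B(x,2r))^{1/(n-1)}\,\frac{dr}r<\infty,
\]
and $V$ is \emph{finely open} if its complement is thin at every point of $V$. Thinness is equivalent to
\begin{equation}\label{eq-thin}
\int_0^1C_n(E\cap B(x,r))^{1/(n-1)}\,\frac{dr}r<\infty.
\end{equation}
Indeed, thinness gives \eqref{eq-thin} by the Friedrichs inequality. Conversely, \eqref{eq-thin} and monotonicity imply that
\begin{equation}\label{eq-small}
C_n(E\cap B(x,r))=o((\log(1/r))^{1-n}).
\end{equation}
By \eqref{eq-mean}, an almost extremal function $\psi$ for this capacity then has $\psi_{B(x,2r)}\le\frac12$ when $r$ is small. Cutting off $\psi-\psi_{B(x,2r)}$ shows that the two integrands are comparable.

Finely open sets $V$ are quasiopen, i.e.\ there are open sets $G$ of arbitrarily small capacity such that $V\cup G$ is open, see \cite{BBLCartan}. By the quasi-Lindel\"of principle, every union of finely open sets differs from a countable subunion by a polar set, see \cite{BBLSob}.

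\begin{lem}\label{lem-thin}
Let $T$ be open and thin at $x_0$.
\begin{enumerate}
\item If $\mu$ is as in Lemma~\ref{lem-cap}\,\textup{(a)}, then $\mu(T\cap B(x_0,r))=O(r^\infty)$.
\item The set $\{|\xi-z|:\xi\in T\cap B(x_0,r)\}$ has length $O(r^\infty)$, uniformly in $z$.
\item If $w$ is positive and $\A$-superharmonic near $x_0$, then for small $r$,
\[
\int_{T\cap B(x_0,r)}\Bigl(\log\frac1{|x-x_0|}\Bigr)^{n-1}|\nabla\log w|^n\,dx<\infty.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq-small} and Lemma~\ref{lem-cap}\,(a). For (b), apply Lemma~\ref{lem-cap}\,(b) to $\Phi(\xi)=(|\xi-z|-|x_0-z|)e_1$, and then Lemma~\ref{lem-cap}\,(a) to the length measure on $\R e_1$. For (c), let $T_k=T\cap B(x_0,\exp(-2^k))$. By \eqref{eq-Hardy}, the integral over $T_k\setminus T_{k+1}$ is at most $C2^{k(n-1)}C_n(T_k)$ for large $k$. This is summable, since $\sum_k2^kC_n(T_k)^{1/(n-1)}<\infty$ by \eqref{eq-thin}.
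\end{proof}

Assume that $x_0\in W$ and that $\R^n\setminus W$ is thin at $x_0$. A \emph{Cartan function} for $W$ at $x_0$ is an $n$-superharmonic function $u$ in a ball $20B_0$, where $B_0=B(x_0,R)$ and $R<\frac1{40}$, such that
\[
0<u\le2\text{ in }20B_0\quad\text{and}\quad u=2\text{ in }20B_0\setminus W.
\]
There are Cartan functions with $u(x_0)$ and $R$ arbitrarily small. This is trivial if $x_0$ is an interior point of $W$. Otherwise, by Kilpel\"ainen--Mal\'y~\cite[Theorem~1.3]{KM94}, there is an $n$-superharmonic function $v$ near $x_0$ whose lower limit at $x_0$ along $\R^n\setminus W$ exceeds $v(x_0)$. We can then take $u=\min\{2,\eps+\lambda(v-v(x_0))\}$ with $\lambda$ large and $R$ small.

A Cartan function belongs to $W^{1,n}\loc$ and is lower semicontinuous and finely continuous. Hence $\{u\le t\}\cap\overline B_0$ is a compact fine neighbourhood of $x_0$ contained in $W$, whenever $u(x_0)<t<2$. By Lemma~\ref{lem-thin}\,(a), fine neighbourhoods of $x_0$ have density $1$ at $x_0$. In particular, finely continuous functions which agree a.e.\ on a finely open set agree everywhere on it. If $u(x_0)<1$, then multiplying $\min\{1,2-u\}$ by a smooth cutoff function gives a \emph{fine cutoff function}. By this we mean a function in $W^{1,n}(\R^n)$ with values in $[0,1]$, which equals $1$ in a fine neighbourhood of $x_0$ and vanishes outside $W$.

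\begin{lem}\label{lem-Cartan}
Let $u$ be a Cartan function, $x\in\overline B_0$ and $B=B(x,r)$. Then, with $C=C(n)$,
\begin{alignat}{2}
(u^n)_B+\int_B|\nabla u|^n\,dz&\le Cu(x)^{1/2}&\quad&\text{if }r\le4R,\label{eq-C1}\\
C_n(\{u>1\}\cap B)^{1/(n-1)}&\le\frac{Cu(x)}{\log(R/r)}&&\text{if }r\le\tfrac18R.\label{eq-C2}
\end{alignat}
\end{lem}

\begin{proof}
The Caccioppoli and weak Harnack inequalities for positive supersolutions \cite[Chapter~3]{HKM} give
\[
\int_Bu^{1/2-n}|\nabla u|^n\,dz\le C(u^{1/2})_{2B}\le Cu(x)^{1/2}.
\]
As $u\le2$, this proves \eqref{eq-C1}.

Next, let $S\subset\{u>1\}\cap B$ be compact, and let $v\le u$ be its capacitary potential in $B(x,R)$. By Harnack's inequality and the minimum principle, $m:=\max_{\partial(2B)}v\le Cv(x)\le Cu(x)$. Since $\{v>m\}\subset2B$, the formula for the capacity of the level sets of $v$ (see \cite[Chapter~6]{HKM}) yields
\[
C_n(S)\le C\capp(S,B(x,R))\le Cm^{n-1}\capp(2B,B(x,R)),
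\]
and \eqref{eq-C2} follows.
\end{proof}

\begin{deff}
Let $W$ be bounded and finely open. A function $w:W\to\R$ belongs to $\D(W)$ if each truncation $\max\{-k,\min\{w,k\}\}$ agrees a.e.\ in $W$ with some $w_k\in W^{1,n}(\R^n)$, and the gradient $\nabla w:=\lim_k\nabla w_k$ belongs to $L^n(W)$. For finely open $V$, we write $w\in\Dloc(V)$ if every point of $V$ has a finely open neighbourhood $W\subset V$ with $w\in\D(W)$.
\end{deff}

This class contains the space $N^{1,n}_{\textup{fine-loc}}(V)$ used in \cite{BBLPerron}, as is seen by multiplying the truncations by fine cutoff functions.

In the next lemma, the point is that only the gradient inside $W$ is used. The proof combines pointwise maximal function estimates, as in Haj\l asz~\cite{Ha}, with McShane's extension formula.

\begin{lem}\label{lem-ext}
There is $\delta=\delta(n)\in(0,1)$ with the following property. Let $w\in\D(W)$, let $u$ be a Cartan function for $W$ at $x_0$ with $u(x_0)<\delta$, and let $G=|\nabla w|\chi_{\{u<1\}\cap5B_0}$. Assume that $0<\alpha\le1$, $M\ge0$ and
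\begin{equation}\label{eq-Morrey}
\int_{B(x,r)}G^n\,dz\le Mr^{n\alpha}\quad\text{for all }x\in\R^n\text{ and }r>0.
\end{equation}
Then $w$ agrees a.e.\ on $A=\{u\le\delta\}\cap\overline B_0$ with an $\alpha$-H\"older continuous function $\widetilde w\in W^{1,n}\loc(\R^n)$, such that $|\nabla\widetilde w|$ satisfies \eqref{eq-Morrey} with $CM$ in place of $M$.
\end{lem}

\begin{proof}
Consider balls $B=B(x,r)$ with $x\in A$ and $r\le4R$. For $h\ge0$, the mean of $\int_{[y,z]}h\,ds$ over $(y,z)\in B\times B$ is at most $Crh_B$. For a.e.\ pair $(y,z)$, the functions $u$ and $w_k$ (taken quasicontinuous) are absolutely continuous on the segment $[y,z]$. By \eqref{eq-C1}, the mean of $\sup_{[y,z]}u$ is therefore at most $C\delta^{1/(2n)}$. For a.e.\ pair such that $u<1$ on $[y,z]$, the segment lies in $W$ and $|w(y)-w(z)|\le\int_{[y,z]}G\,ds$.

If $\delta$ is small, then Chebyshev's inequality and Fubini's theorem thus provide a number $c_B$ such that
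\[
|w-c_B|\le CrG_B\quad\text{in $B$, outside a set of measure at most }2^{-n-2}|B|.
\]
If $B'\subset B$ is another such ball, with radius $\frac12r$, then the two good sets intersect, and so $|c_B-c_{B'}|\le CrG_B$.

Let $A'$ consist of the points in $A$ at which $w$ is approximately continuous. Then $|A\setminus A'|=0$. Since $rG_B\to0$, we have $c_{B(x,r)}\to w(x)$ for $x\in A'$. For $x,y\in A'$ and $r_j=2^{1-j}|x-y|$, it follows that
\[
|w(x)-w(y)|\le C\sum_{j=0}^\infty r_j(G_{B(x,r_j)}+G_{B(y,r_j)}).
\]
Every curve $\gamma$ from $x$ to $y$ has length at least $\frac14r_j$ in $B(x,\frac12r_j)\setminus B(x,\frac14r_j)$, where $\M G\ge G_{B(x,r_j)}$, and similarly around $y$. Hence
\[
|w(x)-w(y)|\le C_0d(x,y),\quad\text{where }d(x,y):=\inf_\gamma\int_\gamma\M G\,ds.
\]

The function $\M G$ satisfies \eqref{eq-Morrey} with the constant $CM$. Indeed, for any ball $B$ of radius $r$, the maximal theorem applies to $G\chi_{3B}$, while $\M(G\chi_{\R^n\setminus3B})\le CM^{1/n}r^{\alpha-1}$ in $B$. Averaging over the broken lines $[x,z]\cup[z,y]$, $z\in B(x,|x-y|)$, now gives for all $x,y\in\R^n$ that
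\[
d(x,y)\le C\int_{B(x,3|x-y|)}\Bigl(\frac{\M G(z)}{|z-x|^{n-1}}+\frac{\M G(z)}{|z-y|^{n-1}}\Bigr)\,dz\le CM^{1/n}|x-y|^\alpha.
\]
Thus $\widetilde w=\inf_{y\in A'}(w(y)+C_0d(\,\cdot\,,y))$ is H\"older continuous, equals $w$ on $A'$, and has $C_0\M G$ as an upper gradient.
\end{proof}

We fix this $\delta$, taking it so small that also $C\delta^{1/2}\le\frac14$, with $C$ as in \eqref{eq-C1}. The case $M=0$, together with the quasi-Lindel\"of principle, gives the following.

\begin{cor}\label{cor-const}
If $w\in\Dloc(V)$ and $\nabla w=0$ a.e., then $w$ is a.e.\ constant in a fine neighbourhood of each point of $V$. If $V$ is a fine domain, then $w$ is a.e.\ constant in $V$.
\end{cor}

\section{Finely quasiregular mappings are finely continuous}\label{sect-cont}

\begin{deff}\label{def-fqr}
Let $V$ be finely open and $K\ge1$. A mapping $f:V\to\R^n$ is \emph{finely $K$-quasiregular} if its coordinate functions belong to $\Dloc(V)$ and \eqref{eq-qr} holds a.e.\ in $V$.
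\end{deff}

The next lemma is a condenser version of Morrey's classical isoperimetric argument.

\begin{lem}\label{lem-condenser}
Assume that the coordinates of $f$ belong to $\D(W)$ and that \eqref{eq-qr} holds in $W$. Let $d\nu=|Df|^n\chi_W\,dx$. If $\eta\in W^{1,n}(\R^n)$ vanishes outside $W$ and $0\le\eta\le1$, then
\[
\nu(\{\eta=1\})\le2\nu(W)\exp\bigl(-c\|\nabla\eta\|_{L^n}^{-n/(n-1)}\bigr),\quad\text{where }c=c(n,K).
\]
\end{lem}

\begin{proof}
Let $F$ be smooth and let $\Omega$ be a smooth bounded open set. Then $\deg(F,\Omega,\cdot\,)$ is an integer-valued function with total variation at most $\int_{\partial\Omega}|DF|^{n-1}$. The Sobolev inequality gives $|\int_\Omega J_F|^{(n-1)/n}\le C(n)\int_{\partial\Omega}|DF|^{n-1}$. By the coarea formula,
\[
\int_0^1\biggl|\int_{\{\eta>t\}}J_F\,dx\biggr|^{(n-1)/n}dt\le C\int|\nabla\eta|\,|DF|^{n-1}\,dx
\]
for smooth compactly supported $\eta$. Approximation and Fatou's lemma extend this to our $\eta$ and to all $F\in W^{1,n}(\R^n;\R^n)$.

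We apply it to extensions $F$ of the coordinatewise truncations of $f$. These satisfy $|DF|\le|Df|$ and $J_F=J_f\chi_{\{\max_i|f_i|<k\}}\ge0$ a.e.\ in $W$. Letting $k\to\infty$, and using \eqref{eq-qr} and H\"older's inequality, we get
\begin{equation}\label{eq-layer}
\nu(\{\eta=1\})^{n-1}\le C\nu(\{\eta>0\})^{n-1}e,\quad\text{where }e=\int|\nabla\eta|^n\,dx.
\end{equation}

Now let $\eta_i=\min\{1,(m\eta-i)_+\}$, $i=0,\ldots,m-1$. Their energies add up to $m^ne$, so at least half of them have energy at most $2m^{n-1}e$. Let $m$ be the integer part of $ce^{-1/(n-1)}$, with $c$ small. Then \eqref{eq-layer} gives $\nu(\{\eta_i=1\})\le\frac12\nu(\{\eta_i>0\})$ for these $i$. Since $\{\eta_{i+1}>0\}\subset\{\eta_i=1\}$, we conclude that $\nu(\{\eta=1\})\le2^{-m/2}\nu(W)$.
\end{proof}

\begin{prop}\label{prop-cont}
There is $\alpha=\alpha(n,K)\in(0,1)$ such that every finely $K$-quasiregular mapping in $V$ has a representative $f$ with the following property. For each $x_0\in V$ there are a compact fine neighbourhood $A\subset V$ of $x_0$ and an $\alpha$-H\"older continuous $F\in W^{1,n}\loc(\R^n;\R^n)$ such that
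\begin{equation}\label{eq-ext}
F=f\text{ on }A\quad\text{and}\quad\sup_{x,r}r^{-n\alpha}\int_{B(x,r)}|DF|^n\,dz<\infty.
\end{equation}
\end{prop}

\begin{proof}
Choose $W\ni x_0$ as in Lemma~\ref{lem-condenser}, and a Cartan function $u$ for $W$ with $u(x_0)<\delta$. Let $\phi=\min\{1,2-u\}$, so that $|\nabla\phi|\le2|\nabla\log u|$. For $x\in6B_0$ and $r<R$, let $\psi$ be the capacitary potential of $B(x,r)$ in $B(x,R)$. By \eqref{eq-Hardy},
\[
\int|\nabla(\phi\psi)|^n\,dz\le C\int|\nabla\psi|^n\,dz=C(\log(R/r))^{1-n}.
\]
Lemma~\ref{lem-condenser} with $\eta=\phi\psi$ therefore gives $\nu(\{u\le1\}\cap B(x,r))\le2\nu(W)(r/R)^{n\alpha}$. Thus Lemma~\ref{lem-ext} applies to each coordinate. It produces a mapping $F$ which agrees with $f$ a.e.\ on the finely open set $\{u<\delta\}\cap B_0$.

The mappings obtained from different points $x_0$ agree a.e., and hence everywhere, on the intersections of these sets. By the quasi-Lindel\"of principle they define a representative of $f$. Any compact fine neighbourhood of $x_0$ in $\{u<\delta\}\cap B_0$ can serve as $A$.
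\end{proof}

From now on we always use this representative, and call $(F,A)$ a \emph{local extension} of $f$ at $x_0$. The set $A$ can be replaced by any smaller compact fine neighbourhood of $x_0$. By Lemma~\ref{lem-thin}\,(a),
\begin{equation}\label{eq-error}
\int_{B(x_0,r)\setminus A}(1+|DF|^n)\,dx=O(r^\infty).
\end{equation}

\section{Values are taken with finite order}\label{sect-order}

\emph{In this section and the next, $f$ is nonconstant and finely $K$-quasiregular in a fine domain $V$. When working at a point $x_0\in V$, we normalize so that $x_0=0=f(x_0)$, and let $(F,A)$ be a local extension there.}

\medskip

Define $\A$ using $\theta=J_F^{2/n}(DF^TDF)^{-1}$ on $A\cap\{J_F>0\}$, and $\theta=I$ elsewhere. This matrix field is uniformly elliptic by \eqref{eq-qr}. Let $h=\log(1/|F|)$. A direct calculation shows that $\A(\nabla h)=-|F|^{-n}(\adj DF)F$ a.e.\ on $A\cap\{F\ne0\}$. Consequently,
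\begin{equation}\label{eq-h}
\int\A(\nabla h)\cdot\nabla\zeta\,dx=0
\end{equation}
for all bounded $\zeta\in W^{1,n}(\R^n)$ which vanish outside $A$ and have compact support in $\{F\ne0\}$.

\begin{lem}\label{lem-null}
Every fibre of $f$ has measure zero.
\end{lem}

\begin{proof}
Consider the fibre $Z=f^{-1}(0)$ and a point $x_0\in Z$. We may assume that $|F|<1$ on $A$. Let $\eta$ be a fine cutoff function for $A$ at $x_0$. Testing \eqref{eq-h} with $\eta^n(k-h)_+$ gives
\[
\int_{\{h<k\}}\eta^n|\nabla h|^n\,dx\le Ck^n\int|\nabla\eta|^n\,dx.
\]
The functions $\eta\min\{h/k,1\}$ are therefore bounded in $W^{1,n}(\R^n)$, and so their limit $\eta\chi_Z$ belongs to this space. Since $V\setminus Z$ is finely open, it follows that $\chi_Z\in\Dloc(V)$. Its gradient vanishes a.e., as it takes only two values. By Corollary~\ref{cor-const}, either $|Z|=0$ or $f=0$ a.e. The second alternative would give $f\equiv0$, by fine continuity.
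\end{proof}

The following result contains Theorem~\ref{thm-main}\,(a). The test function in its proof is of the Picone type used by D\'iaz--Sa\'a~\cite{DS}.

\begin{prop}\label{prop-order}
There is $\beta<\infty$ such that $|F(x)|\ge|x|^\beta$ in a Euclidean neighbourhood of $0$.
\end{prop}

\begin{proof}
Let $g$ be a Green function for $\A$ in $B(0,1)$ with pole at $0$, see Serrin~\cite{Se} or \cite[Chapter~7]{HKM}. It is positive and $\A$-superharmonic, is $\A$-harmonic away from $0$, and vanishes on $\partial B(0,1)$. With $L(x)=\log(1/|x|)$, there is $q>1$ such that $L/q\le g\le qL$ near $0$. Testing its equation with functions of $g$ shows that, after normalization,
\begin{equation}\label{eq-flux}
\int_{\{s<g<t\}}\A(\nabla g)\cdot\nabla g\,dx=t-s,\quad0<s<t.
\end{equation}

Let $u$ be a Cartan function for $A$ at $0$ with $u(0)<\delta$, and let $\phi=\min\{1,2-u\}$. Then $|\nabla\phi|\le2|\nabla\log u|\chi_{\{u>1\}}$, and $\{u>1\}$ is thin at $0$. Lemma~\ref{lem-thin}\,(c), applied to both $u$ and $g$, and Young's inequality show that
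\begin{equation}\label{eq-eps}
\eps(a):=\int_{\{g>a\}}(g^{n-1}|\nabla\phi|^n+|\nabla g|^{n-1}|\nabla\phi|)\,dx\to0,\quad\text{as }a\to\infty.
\end{equation}
Since $F$ is H\"older continuous, there is $\kappa>0$ such that $h\ge\kappa g$ near $0$. We only consider $a$ so large that this holds in $\{g\ge a\}\subset B_0$, and $\eps(a)\le1$. For $M\ge3$, let
\[
\Lambda=\kappa e^M,\qquad H=\min\{h,\Lambda g\}\qquad\text{and}\qquad\ell=\log\frac H{\kappa g}\in[0,M].
\]
We shall choose $M$ so that $\ell<M$ in a punctured fine neighbourhood of $0$.

\smallskip
\emph{Step 1. $H$ is a supersolution on $A$.} Let $\zeta\in W^{1,n}(\R^n)$ be nonnegative and bounded, vanish outside $A$, and have compact support in $B_0\setminus\{0\}$. Put $s_j=\min\{1,j(\Lambda g-h)_+\}$. Test \eqref{eq-h} with $\zeta s_j$, and the equation for $\Lambda g$ with $\zeta(1-s_j)$. Adding the results gives
\[
\int(s_j\A(\nabla h)+(1-s_j)\A(\Lambda\nabla g))\cdot\nabla\zeta\,dx
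=\int\zeta(\A(\Lambda\nabla g)-\A(\nabla h))\cdot\nabla s_j\,dx\ge0.
\]
Letting $j\to\infty$, we get $\int\A(\nabla H)\cdot\nabla\zeta\,dx\ge0$.

\smallskip
\emph{Step 2. An energy estimate for $\ell$.} For $b>2a$, let $\tau$ be the piecewise linear function which is $1$ on $[2a,b]$, vanishes outside $(a,2b)$, and is linear in between. Let $\eta=\phi\tau(g)$, $X=\nabla\log H$ and $Y=\nabla\log g$, so that $\nabla\ell=X-Y$. Step~1 with $\zeta=\eta^n(g/H)^{n-1}$ yields
\[
(n-1)\int g^{n-1}\eta^n\A(X)\cdot\nabla\ell\,dx\le n\int g^{n-1}\eta^{n-1}\A(X)\cdot\nabla\eta\,dx.
\]
On the left we use \eqref{eq-mono} in the form $\A(X)\cdot\nabla\ell\ge c|\nabla\ell|^n+\A(Y)\cdot\nabla\ell$. On the right we use $|\A(X)|\le C(|\nabla\ell|^{n-1}+|Y|^{n-1})$ and Young's inequality. This gives
\begin{multline*}
c\int g^{n-1}\eta^n|\nabla\ell|^n\,dx+\int\eta^n\A(\nabla g)\cdot\nabla\ell\,dx\\
\le C\int(g^{n-1}|\nabla\eta|^n+|\nabla g|^{n-1}|\nabla\eta|)\,dx\le C,
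\end{multline*}
where the last bound follows from \eqref{eq-flux} and \eqref{eq-eps}. The constants do not depend on $a$, $b$ or $M$.

Let $\sigma$ and $\sigma_b$ be the restrictions of $|(\tau^n)'(g)|\,\A(\nabla g)\cdot\nabla g\,dx$ to $\{a<g<2a\}$ and $\{b<g<2b\}$, respectively. By \eqref{eq-flux}, both are probability measures. Put $w=\phi^n\ell$. Testing the equation for $g$ with $\eta^n\ell$, we see that
\[
\int\eta^n\A(\nabla g)\cdot\nabla\ell\,dx=-\int\ell\,\A(\nabla g)\cdot\nabla\eta^n\,dx
\ge\int w\,d\sigma_b-\int w\,d\sigma-C\eps(a)M.
\]
Hence
\[
c\int g^{n-1}\eta^n|\nabla\ell|^n\,dx+\int w\,d\sigma_b\le C+C\eps(a)M+\int w\,d\sigma.
\]
Fix $a$ so that $C\eps(a)\le\frac18$. By Lemma~\ref{lem-null}, $h<\infty$ a.e.\ on $A$. Thus $M^{-1}\int w\,d\sigma\to0$ as $M\to\infty$, by bounded convergence. We can therefore fix $M$ so that the right-hand side is at most $\frac14M$. Using \eqref{eq-eps} once more, we conclude that
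\begin{equation}\label{eq-w}
\int_{\{g>2a\}}g^{n-1}|\nabla w|^n\,dx<\infty
\quad\text{and}\quad\int w\,d\sigma_b\le\tfrac14M\text{ for all }b>2a.
\end{equation}

\smallskip
\emph{Step 3. The pointwise bound.} Suppose that there are points $x\ne0$, arbitrarily close to $0$, with $u(x)\le\delta$ and $\ell(x)=M$. For such a point put $b=g(x)$, so that $|F(x)|\le e^{-\Lambda b}$. Let $B=B(x,e^{-C_1b})$, where $C_1$ is a large constant independent of $x$. If $x$ is close to $0$, then $|F|\le2e^{-\Lambda b}$ in $B$, by H\"older continuity. Also $g\le2b$ in $B$, by Harnack's inequality and the interior H\"older estimate. Thus $\ell\ge M-1$ in $B$. By \eqref{eq-C1} and the choice of $\delta$, we have $\phi=1$ on at least three quarters of $B$. Hence
\begin{equation}\label{eq-large}
w_B\ge\tfrac34(M-1)\ge\tfrac12M.
\end{equation}

Both $B$ and the support of $\sigma_b$ lie in $\Omega'=\{b/(2q)\le L\le2qb\}$. In logarithmic polar coordinates, $\Omega=\{b/(4q)<L<4qb\}$ is a cylinder of length comparable to $b$. The Poincar\'e inequality on this cylinder gives a number $c_b$ such that
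\[
\int_\Omega|w-c_b|^n\,\frac{dz}{|z|^n}\le Cb^n\int_\Omega|\nabla w|^n\,dz.
\]
Multiply $w-c_b$ by a radial cutoff function with gradient at most $C/(b|z|)$. We obtain $v\in W^{1,n}_0(\Omega)$ such that $v=w-c_b$ in $\Omega'$ and, by \eqref{eq-w},
\[
b^{n-1}\int|\nabla v|^n\,dz\le C\int_\Omega g^{n-1}|\nabla w|^n\,dz\to0,\quad\text{as }x\to0.
\]
Now \eqref{eq-mean} shows that $v_B\to0$. Since $d\sigma_b\le Cb^{n-1}|\nabla\log g|^n\,dz$, inequality \eqref{eq-Hardy} shows that $\int|v|^n\,d\sigma_b\to0$. Therefore $w_B-\int w\,d\sigma_b\to0$, which contradicts \eqref{eq-w} and \eqref{eq-large}.

Thus $|F(x)|\ge e^{-\Lambda g(x)}\ge|x|^{\Lambda q}$ for all $x$ near $0$ with $u(x)\le\delta$. By Lemma~\ref{lem-thin}\,(a), $|\{u>\delta\}\cap B(0,r)|=O(r^\infty)$. So every $x$ lies within distance $O(|x|^\infty)$ of $\{u\le\delta\}$. As $F$ is H\"older continuous, the proposition follows with $\beta=\Lambda q+1$.
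\end{proof}

\section{Reshetnyak's theorem}\label{sect-Resh}

Fix a ball $B=B(0,\rho)$ such that $|x|^\beta\le|F(x)|\le C|x|^\alpha$ on $\overline B$, and let $T=B\setminus A$. This is an open set which is thin at $0$. We define the \emph{local index}
\[
i(0,f)=k:=\deg(F,B,0).
\]
It does not depend on $\rho$. Nor does it depend on the local extension, since by Lemma~\ref{lem-thin}\,(b) any two local extensions agree on some arbitrarily small spheres centred at $0$.

\begin{lem}\label{lem-index}
The local index is positive.
\end{lem}

\begin{proof}
For small $s$, let $\Omega_s=B\cap\{|F|<s\}\subset B(0,s^{1/\beta})$. By \eqref{eq-deg}, \eqref{eq-qr} and \eqref{eq-error},
\[
k|B(0,s)|=\int_{\Omega_s}J_F\,dx\ge\frac1K\int_{\Omega_s}|DF|^n\,dx-O(s^\infty).
\]
The function $(s-|F|)_+$ belongs to $W^{1,n}_0(B)$ and is at least $\frac12s$ in $B(0,cs^{1/\alpha})$. The last integral is thus at least $cs^n(\log(1/s))^{1-n}$, and so $k>0$.
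\end{proof}

\begin{lem}\label{lem-image}
The set $F(T)$ is thin at $0$. If $S$ is thin at $0$, then so is $F^{-1}(S)$.
\end{lem}

\begin{proof}
Since $F(T)\cap B(0,s)\subset F(T\cap B(0,s^{1/\beta}))$, the first statement follows from Lemma~\ref{lem-cap}\,(b) and a change of variables in \eqref{eq-thin}.

For the second statement we may thus assume that $S\supset F(T)$. For small $s$, choose $\psi\in W^{1,n}(\R^n)$ which equals $1$ in an open set $G\supset S\cap B(0,s)$ and satisfies
\[
\|\psi\|^n_{W^{1,n}(\R^n)}\le C_n(S\cap B(0,s))+s=o((\log(1/s))^{1-n}).
\]
Let $\omega=(\M|\nabla\psi|)\chi_{B(0,s)\setminus G}$. We claim that $\int_\gamma\omega\,ds\ge c$ for every curve $\gamma$ joining a point $y\in G\cap B(0,\frac12s)$ to $\partial B(0,s)$.

Let $t_j=2^{-j-1}s$ and $D_j=B(y,t_j)$, $j\ge0$. As $G$ is open, there is a first index $m$ such that $\partial B(y,t)$ meets $G$ for at least half of the radii $t\in(t_{m+1},t_m)$. On almost every such sphere, Morrey's inequality gives $|\psi-1|^n\le Ct\int_{\partial B(y,t)}|\nabla\psi|^n$. These spheres fill a fixed proportion of $D_m$, so the Poincar\'e inequality yields $|\psi_{D_m}-1|\le C\|\nabla\psi\|_{L^n}=o(1)$. On the other hand, $\psi_{D_0}=o(1)$ by \eqref{eq-mean}. For $j<m$, the curve $\gamma$ has length at least $\frac14t_j$ in $(D_j\setminus D_{j+1})\setminus G$. Hence
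\[
\tfrac12\le\sum_{j<m}|\psi_{D_{j+1}}-\psi_{D_j}|\le C\sum_{j<m}t_j|\nabla\psi|_{D_j}\le C\int_\gamma\omega\,ds,
\]
which proves the claim.

Let $x\in B$ and $F(x)\in S\cap B(0,\frac12s)$. On almost every ray from $x$, the mapping $F$ is locally absolutely continuous away from $x$. Applying the claim to the images of these rays, and integrating over the directions, gives
\[
\int_B\frac{\omega(F(z))|DF(z)|}{|z-x|^{n-1}}\,dz\ge c.
\]
Since $\omega(F)=0$ on $T$, it follows from \eqref{eq-qr}, \eqref{eq-deg} and monotone convergence that
\[
\int_B\omega(F)^n|DF|^n\,dz\le K\int_B\omega(F)^nJ_F\,dz=Kk\int\omega^n\,dy\le C\|\nabla\psi\|_{L^n}^n.
\]
Take $s=C_0r^\alpha$, with $C_0$ so large that $F(B(0,r))\subset B(0,\frac12s)$. Then \eqref{eq-Riesz} shows that
\[
C_n(F^{-1}(S)\cap B(0,r))\le C(C_n(S\cap B(0,C_0r^\alpha))+r^\alpha),
\]
and thus \eqref{eq-thin} holds for $F^{-1}(S)$.
\end{proof}

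\begin{proof}[Proof of Theorem~\ref{thm-main}]
The continuity statement and (a) follow from Propositions~\ref{prop-cont} and~\ref{prop-order}.

(c) Let $s<\rho^\beta$. Since $k\ne0$, we have $B(0,s)\subset F(B)$, and so $B(0,s)\setminus F(T)\subset f(A)$. The set on the left contains $0$, and by Lemma~\ref{lem-image} it is a fine neighbourhood of $0$. As $A$ can be chosen inside any fine neighbourhood of $x_0$, the mapping $f$ is finely open. Its continuity between the fine topologies follows from the second part of Lemma~\ref{lem-image}.

(d) Let $U_0$ be the fine interior of $A$, and let $A_1\subset U_0$ be a compact fine neighbourhood of $0$. Let $U'$ be the fine interior of $B(0,s)\setminus F(B\setminus A_1)$. It contains $0$, by Lemma~\ref{lem-image} applied to $(F,A_1)$. The set
\[
U:=B\cap F^{-1}(U')=B\cap U_0\cap f^{-1}(U')
\]
is finely open by (c), and $f(U)=U'$. The pair $(F,A)$ is a local extension at every point of $U$. For $y\in U'$, the compact set $\overline B\cap F^{-1}(y)\subset U$ is therefore discrete, by Proposition~\ref{prop-order}, and thus finite. The local indices at its points add up to $\deg(F,B,y)=k$, and they are positive by Lemma~\ref{lem-index}.

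(b) This does not follow directly from (d), as the fine topology is not Lindel\"of. For each $x\in f^{-1}(y)$, fix a local extension $(F_x,A_x)$. By Proposition~\ref{prop-order} and Lemma~\ref{lem-thin}\,(b), there is $\rho_x>0$ such that $F_x\ne y$ in $B(x,2\rho_x)\setminus\{x\}$ and
\[
\{|\xi-z|:\xi\in B(x,2r)\setminus A_x\}\text{ has length less than }\tfrac1{10}r
\]
for all $z$ and all $r\le\rho_x$. Suppose that $x,z\in f^{-1}(y)$ and $0<r:=|x-z|\le\min\{\rho_x,\rho_z\}$. Then there is $t\in(\frac14r,\frac12r)$ with $\partial B(z,t)\subset A_x\cap A_z$. Since $F_x=F_z$ on this sphere,
\[
0=\deg(F_x,B(z,t),y)=\deg(F_z,B(z,t),y)=i(z,f)\ge1,
\]
which is impossible. Hence each of the sets $\{x\in f^{-1}(y):\rho_x>1/j\}$ is $1/j$-separated, and thus countable.

(e) Suppose that $\{x\in V:J_f(x)=0\}$ has positive measure, and let $x_0=0$ be one of its density points in $V$. Then $\{DF\ne0\}$ has density zero at $0$. Put $I(r)=\int_{B(0,r)}|DF|^n\,dx$. By \eqref{eq-qr}, \eqref{eq-Cacc}, \eqref{eq-error} and the Sobolev--Poincar\'e and H\"older inequalities,
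\[
I(r)\le\frac C{r^n}\biggl(\int_{B(0,2r)}|DF|^{n/2}\,dx\biggr)^2+O(r^\infty)\le o(1)I(2r)+O(r^\infty).
\]
Iteration gives $I(r)=O(r^\infty)$. The Poincar\'e inequality and telescoping then give $|F|_{B(0,r)}=O(r^\infty)$, contradicting Proposition~\ref{prop-order}.
\end{proof}

\section{Liouville's theorem}\label{sect-Liouville}

\emph{In this section, $n\ge3$ and $f$ is nonconstant and finely $1$-quasiregular in a fine domain $V$.}

\medskip

We need two known estimates. First, there is $\gamma=\gamma(n)\in(0,1)$ such that every $n$-harmonic function $v\in W^{1,n}(B)$ in a ball $B$ satisfies
\begin{equation}\label{eq-excess}
\osc_{tB}\nabla v\le Ct^\gamma(|\nabla v-(\nabla v)_B|^n)_B^{1/n},\quad0<t\le\tfrac12,
\end{equation}
see Lieberman~\cite{Li} or Kuusi--Mingione~\cite{KuMi}. Second, let $\lambda>0$ and $\mathcal K=\{tO:\frac12\lambda\le t\le2\lambda,\ O\in SO(n)\}$. By Faraco--Zhong~\cite{FZ}, for every ball $B$ and every $F\in W^{1,2}(B;\R^n)$ there is a M\"obius transformation $\Psi$ such that
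\begin{equation}\label{eq-FZ}
\int_{\frac12B}|DF-D\Psi|^2\,dx\le C\int_B\dist(DF,\mathcal K)^2\,dx,
\end{equation}
where, by scaling, $C$ is independent of $B$.

\begin{lem}\label{lem-Mobius}
The differential $Df$ has a finely continuous representative $P$. If $P(x_0)\ne0$, then $f$ coincides with a M\"obius transformation in a fine neighbourhood of $x_0$.
\end{lem}

\begin{proof}
Let $(F,A)$ be a local extension at $x_0$. Let $u$ be a Cartan function for $A$ with $u(x_0)<\delta_1$, and put $A_1=\{u\le\delta_1\}\cap\overline B_0$. If $\delta_1=\delta_1(n)$ is small, then \eqref{eq-C2} and Lemma~\ref{lem-cap}\,(a) give
\begin{equation}\label{eq-unif}
\int_{B\setminus A}(1+|DF|^n)\,dz\le Cr^{5n}\quad\text{for }B=B(x,r),\ x\in A_1,\ r\le r_0:=\tfrac18R.
\end{equation}
Here and below, the constants are independent of $x$ and $r$.

For such a ball, let $H$ be the mapping whose coordinates are $n$-harmonic in $B$ with the boundary values of $F$. Almost everywhere on $A$, the matrix $DF$ is a nonnegative multiple of a rotation. Hence $|\nabla F_i|^{n-2}\nabla F_i$ there equals the $i$th column of $\adj DF$, which is divergence free in $B$. Testing with $F_i-H_i$ and using \eqref{eq-mono} gives
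\[
\int_B|\nabla(F_i-H_i)|^n\,dz\le C\int_{B\setminus A}|DF|^{n-1}|\nabla(F_i-H_i)|\,dz,
\]
and so, by \eqref{eq-unif},
\begin{equation}\label{eq-FH}
(|DF-DH|^n)_B^{1/n}\le Cr^4.
\end{equation}

Let $E(x,r)=(|DF-(DF)_B|^n)_B^{1/n}$. By \eqref{eq-excess} and \eqref{eq-FH}, $E(x,tr)\le Ct^\gamma E(x,r)+C_tr^4$. Iterating with a small fixed $t$ yields $E(x,r)\le Cr^{\gamma/2}$. Therefore $P(x)=\lim_{r\to0}(DF)_{B(x,r)}$ exists and is H\"older continuous on $A_1$. It is the approximate limit of $Df$ at $x$, so it does not depend on our choices. This proves the first statement. Note that $P(x)$ is a nonnegative multiple of a rotation.

Now let $\lambda=|P(x_0)|>0$. Decrease $r_0$ and intersect $A_1$ with a small closed ball centred at $x_0$. By \eqref{eq-excess} and \eqref{eq-FH}, we may then assume that $|DH-P(x_0)|\le\frac14\lambda$ in $\frac12B$. Almost everywhere in $A\cap\frac12B$ we have
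\[
\dist(DF,\mathcal K)\le2|DF-DH|.
\]
Indeed, $DF\in\mathcal K$ if $|DF-DH|\le\frac14\lambda$, and otherwise $|DF-P(x_0)|\le2|DF-DH|$. From \eqref{eq-FZ}, \eqref{eq-unif} and \eqref{eq-FH} we thus obtain a M\"obius transformation $\Psi_{x,r}$ with
\[
(|DF-D\Psi_{x,r}|^2)_{\frac14B}^{1/2}\le Cr^4.
\]

The matrix $Q_{x,r}=(D\Psi_{x,r})^{-1}$ is a polynomial of degree at most two. (For the inversion $z/|z|^2$, the inverse of the differential is $|z|^2I-2zz^T$.) By Chebyshev's inequality, $|DF-D\Psi_{x,r}|+|DF-DH|\le Cr^4$ in $\frac14B$, outside a set of measure at most $2^{-n-2}|\frac14B|$. For small $r$, it follows that $|Q_{x,r}-(DF)^{-1}|\le Cr^4$ outside the same set.

Let $y\in A_1$, $|x-y|\le\frac18r$ and $\frac12r\le r'\le r$. Then $|Q_{x,r}-Q_{y,r'}|\le Cr^4$ on half of $B(y,\frac18r)$. Being a quadratic polynomial, the difference satisfies such a bound on the whole of this ball, and so its coefficients are at most $Cr^2$. Thus $Q_x=\lim_{r\to0}Q_{x,r}$ exists, $Q_x(x)=P(x)^{-1}$, and the coefficients of $Q_x-Q_y$ are at most $C|x-y|^2$ for $x,y\in A_1$.

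A Lipschitz extension of $x\mapsto Q_x$ therefore has zero gradient a.e.\ on $A_1$. By Corollary~\ref{cor-const}, $Q_x$ is a fixed polynomial $Q$ in a fine neighbourhood of $x_0$, and $Q(x_0)$ is invertible. Taking $x_0=0$, we can for small $r$ write
\[
\Psi_{0,r}(z)=\Psi_{0,r}(0)+L_r\frac{z-|z|^2b_r}{1-2b_r\cdot z+|b_r|^2|z|^2},
\]
where $L_r=Q_{0,r}(0)^{-1}$, $b_r\in\R^n$ and $|L_r|\,|Q_{0,r}(z)|=1-2b_r\cdot z+|b_r|^2|z|^2$. Hence $L_r$ and $b_r$ converge, and $Q=(D\Psi)^{-1}$ for a M\"obius transformation $\Psi$ which is finite at $x_0$. So $P=D\Psi$ in a fine neighbourhood of $x_0$. By Corollary~\ref{cor-const}, $f-\Psi$ is constant in a smaller one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Liouville}]
By Corollary~\ref{cor-const}, $P\not\equiv0$. Lemma~\ref{lem-Mobius} thus gives a M\"obius transformation $\Psi$ such that the fine interior $U$ of $\{f=\Psi\}$ is nonempty. Let $x\in V$ lie in the fine closure of $U$. By fine continuity, $\Psi(x)=f(x)$ is finite and $P(x)=D\Psi(x)\ne0$. Hence $f$ equals a M\"obius transformation in a finely open neighbourhood of $x$. This neighbourhood meets $U$ in a set of positive measure, so the transformation is $\Psi$, and $x\in U$. As $V$ is finely connected, $U=V$.
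\end{proof}

\section{Open sets and examples}\label{sect-open}

We first show that polar sets are removable for bounded mappings.

\begin{prop}\label{prop-remove}
Let $V$ be finely open and $Z$ be polar. If $f$ is bounded and finely $K$-quasiregular in $V\setminus Z$, then it extends to a finely $K$-quasiregular mapping in $V$. If $V$ is open, then the extension is $K$-quasiregular in the usual sense.
\end{prop}

\begin{proof}
It suffices to show that $\eta f\in W^{1,n}(\R^n;\R^n)$ whenever $\eta\in W^{1,n}(\R^n)$, $0\le\eta\le1$, vanishes outside a compact set $D\subset V$.

By the quasi-Lindel\"of principle, there are local extensions $(F_i,A_i)$ and fine cutoff functions $\phi_i$ for $A_i$, $i=1,2,\ldots$\,, such that $\phi_i=1$ on finely open sets $U_i$ covering $V$ up to a polar set. Given $\eps>0$, there is an open set $G$ containing this polar set, such that $C_n(G)<\eps$ and all the sets $U_i\cup G$ are open. Finitely many of them cover $D$. Summing over the corresponding indices, we get a bounded Sobolev mapping $\sum_i\phi_iF_i/\max\{1,\sum_i\phi_i\}$ which equals $f$ on $D\setminus G$.

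Choose $0\le\psi\le1$ with $\psi=1$ on $G$ and $\|\psi\|^n_{W^{1,n}(\R^n)}<\eps$, and let $\eta_\eps=\eta(1-\psi)$. By \eqref{eq-qr} and \eqref{eq-Cacc},
\[
\int\eta_\eps^n|Df|^n\,dx\le C\sup|f|^n\int|\nabla\eta_\eps|^n\,dx.
\]
Thus $\eta_\eps f$ stays bounded in $W^{1,n}$, and it converges to $\eta f$ in $L^n$ as $\eps\to0$.
\end{proof}

\begin{prop}\label{prop-open}
A finely $K$-quasiregular mapping $f$ in an open set $V$ is $K$-quasiregular.
\end{prop}

\begin{proof}
Let $S$ be the relatively closed set of points in $V$ near which $f$ is unbounded. By Proposition~\ref{prop-remove}, $f$ is quasiregular in $V\setminus S$. Suppose that $S\ne\varnothing$. Let $S_j$ consist of the points $x\in S$ such that, for every $r\le1/j$, we have $|f|\le j$ on $\partial B(x,t)\subset V$ for at least half of the radii $t\in(\frac12r,r)$. By Proposition~\ref{prop-cont} and Lemma~\ref{lem-thin}\,(b), $S=\bigcup_jS_j$.

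Baire's theorem gives an index $j$ and a ball $B\subset V$ meeting $S$, such that $S_j$ is dense in $S\cap B$. Choose a ball $D\Subset B$, centred in $S_j$, with $|f|\le j$ on $\partial D$. If $z\in D\setminus S$, cover $S\cap\overline D$ by finitely many balls whose closures miss $z$ and on whose boundaries $|f|\le j$. The maximum principle in the rest of $D$ gives $|f(z)|\le j$. If $z\in D\cap S$, then $z$ is a limit of points in $S_j$, so $\{|f|\le j\}$ has positive lower density at $z$. Fine continuity again gives $|f(z)|\le j$. Thus $f$ is bounded in $D$, which is a contradiction.
\end{proof}

The following is a counterpart in $\R^n$ of Borel's series with a dense set of poles.

\begin{example}\label{ex-poles}
In cylindrical coordinates, consider the mapping which keeps the angle $\vartheta$ for $0\le\vartheta\le\pi$ and replaces it by $3\vartheta-2\pi$ for $\pi\le\vartheta\le2\pi$. It is $3^{n-1}$-quasiregular, has degree two and is the identity on a half-space. Conjugating by a M\"obius transformation, we obtain a quasimeromorphic mapping $\Pi$ which is the identity outside $B(0,1)$ and has a pole in $B(0,1)$.

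Fix $K>3^{n-1}$. The set of matrices $\mathcal U=\{L:|L|^n<K\det L\}$ is open and connected. Enumerate the rational balls as $B_1,B_2,\ldots$\,, and let $f_0$ be the identity. Assume that $f_{j-1}$ is quasimeromorphic, with poles $p_1,\ldots,p_{j-1}$, and is smooth with differential in $\mathcal U$ on an open set of full measure. Choose a point $z\in B_j$ in this set, and a small ball $D_j\subset B_j$ around $z$.

We modify $f_{j-1}$ in three steps, in successively smaller balls within $D_j$. First, we make it affine near $z$ by means of a cutoff function. Second, we replace the affine mapping by
\[
x\mapsto f_{j-1}(z)+L\Bigl(\eps\log\frac\rho{|x-z|}\Bigr)(x-z),
\]
where $L(t)$ is a smooth path in $\mathcal U$ which equals $Df_{j-1}(z)$ for $t\le0$ and $I$ for $t\ge1$. For small $\eps$, the differential stays in $\mathcal U$. Third, the mapping is now a translation near $z$, and we insert a rescaled copy of $\Pi$ there. This gives $f_j$, with a new pole $p_j\in B_j$.

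Choose the balls so small that $C_n(D_j)\le2^{-j}$ and $G_j=\bigcup_{i>j}D_i$ is thin at $p_j$ for every $j$. Let $Z$ consist of the poles and of the points lying in the fine closure of every $G_j$. Taking the fine closure preserves capacity (see \cite[Section~11.6]{BB}), so $Z$ is polar. Every point of $V=\R^n\setminus Z$ has a fine neighbourhood in which $f=\lim_jf_j$ equals some $f_j$. Hence $f$ is finely $K$-quasiregular in $V$. It is essentially unbounded near each $p_j$, and thus in every ball. Proposition~\ref{prop-remove}, applied to finely locally constant mappings, shows that $V$ is a fine domain.
\end{example}

\begin{example}\label{ex-sharp}
In the complex plane, let
\[
f(z)=\prod_{j=1}^\infty\frac z{z-2^{-j}},\quad f(0)=0,\qquad\text{and}\qquad E=\bigcup_{j\ge20}\overline B(2^{-j},2^{-j^2/8}).
\]
The set $E$ is $p$-thin at $0$ for every $1<p<2$. If $|z|$ is comparable to $2^{-m}$ and $z$ lies outside the concentric discs of half the radius, then $|f(z)|\le2^{-3m^2/8+O(m)}$ and $|f'(z)|\le2^{-m^2/4+O(m)}$. Cutting $f$ off inside the discs shows that, near $0$ and outside $E$, it agrees with a $C^1$ mapping. So $f$ satisfies Definition~\ref{def-fqr} with $K=1$ in a $p$-finely open neighbourhood of $0$, if the $p$-fine topology is used instead. It vanishes only at $0$, but does so to infinite order.
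\end{example}

We do not know whether, for $n\ge3$, the local extension in Proposition~\ref{prop-cont} can always be chosen quasiregular near $x_0$, with a larger distortion.

\end{document}
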